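\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The Connes metric for subshifts: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Julien and Putnam attached a spectral triple to a subshift with an invariant measure.
They proved that its Connes metric is infinite for shifts of finite type, that it induces the weak-$*$ topology for linearly recurrent subshifts and for almost all Sturmian subshifts, and that it is infinite for some Sturmian subshifts.

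We give a short proof of all these statements.
The positive ones follow by applying the commutator to the constant function, and need only a lower bound on the measures of cylinders.
The negative ones follow from an explicit formula for the commutator with the indicator function of a cylinder.
\end{abstract}

\section{Introduction}

In Connes' noncommutative geometry, metric information is carried by a spectral triple $(A,\mathcal H,D)$.
Here $A$ is a $*$-algebra acting on the Hilbert space $\mathcal H$, and $D$ is a self-adjoint operator with compact resolvent whose commutators with elements of $A$ are bounded~\cite{Co89}.
The Connes metric between two states is
\[
 d(\phi,\psi)=\sup\bigl\{\abs{\phi(a)-\psi(a)} \mid a\in A,\ \nr{[D,a]}\le 1\bigr\}.
\]
It may take the value $+\infty$. Following Rieffel~\cite{Rie98}, one asks whether it is finite and whether it induces the weak-$*$ topology.

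For Cantor sets, and more generally for AF-algebras, Christensen and Ivan~\cite{CI06} built spectral triples from increasing sequences of finite-dimensional subalgebras.
Both answers are positive when the eigenvalues of $D$ grow quickly enough; see also Kesseb\"ohmer--Samuel~\cite{KS13} for Gibbs measures.
Julien and Putnam~\cite{JP16} applied the construction to subshifts, with the eigenvalues $0,1,2,\ldots$ so that the shift also has bounded commutator with $D$.
With such slow growth, the answers depend on the subshift.
Their main theorem, Theorem~\ref{thm:main} below, describes this dependence for three classes of examples.
For full shifts, Gerontogiannis and Mesland~\cite{GM23} have since related the operator to a logarithmic Laplacian, but we know of no proof of the theorem other than the original one.

Our purpose is to give a simpler proof.
The argument in~\cite{JP16} splits a function into components indexed by special words and estimates each component separately.
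It then counts the special words met along a point, by means of return words or the three distance theorem, and concludes by a diagonal extraction.
We need none of these steps.
We only use the measure $\eps_n$ of the smallest cylinder of length $n$: a bound $\eps_n\ge cn^{-\gamma}$ with $\gamma<2$ already gives the weak-$*$ topology.
For shifts of finite type, the long computation of~\cite[Section~5.2]{JP16} is replaced by the remark that a matrix whose entries decay geometrically away from the diagonal is bounded.

Several ingredients come from earlier work.
Christensen and Ivan~\cite[Theorem~2.1]{CI06} apply the commutator to the cyclic vector and compare norms one eigenspace at a time.
Ozawa and Rieffel~\cite[Section~3]{OR05} use the same vector to bound a Sobolev norm, and Antonescu and Christensen~\cite{AC04} obtain compactness from Sobolev norms for groups of rapid decay.
Here we group the eigenspaces into dyadic blocks, as in Bernstein's classical theorem on absolutely convergent Fourier series.
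For the negative results, the idea of using test functions built on nested cylinders, or on one unusually small cylinder, is that of~\cite{JP16}.
The simplification comes from using plain indicator functions instead of orthogonalized ones, and from writing $D$ in terms of averaging operators.

Section~\ref{sec:subshifts} records the measures of cylinders in the three classes.
Sections~\ref{sec:ST} and~\ref{sec:sum} recall the spectral triple and its summability, with brief proofs.
Section~\ref{sec:connes} proves the main theorem; from Sections~\ref{sec:ST} and~\ref{sec:sum} it uses only the definitions and formula~\eqref{eq:comm}.
No result of~\cite{JP16} is assumed.

\subsection*{Summary of the main results}

Let $C_\infty(X)$ be the algebra of locally constant functions on a subshift $X$, and let $D_X$ be the operator of Definition~\ref{def:DX}.
The following statement gathers Theorems~5.8, 5.10, 5.13, 5.14 and Corollary~5.15 of~\cite{JP16}.

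\begin{thm}[Julien--Putnam]\label{thm:main}
Let $d$ be the Connes metric of the triple $(C_\infty(X),L^2(X,\mu),D_X)$ on the state space of $C(X)$.
\begin{enumerate}
\item If $X$ is the shift of finite type of an irreducible, aperiodic graph and $\mu$ is the Parry measure, then $d$ is infinite.
\item If $X$ is linearly recurrent and $\mu$ is its invariant measure, then $d$ is finite and induces the weak-$*$ topology.
\item The same holds for the Sturmian subshift of parameter $\theta=[0;a_1,a_2,\ldots]$ if $a_j\le Cj^s$ for some constants $C,s$. In particular, it holds for almost every $\theta$.
\item There are Sturmian subshifts for which $d$ is infinite.
\end{enumerate}
\end{thm}

The proofs give a little more.
In part~1, any two distinct points of $X$ are at infinite distance (Theorem~\ref{thm:SFT}).
Part~2 is Theorem~\ref{thm:LR}.
If $q_k$ denotes the denominator of the $k$-th convergent of $\theta$, part~3 holds as soon as $a_{k+1}=O(q_k^\beta)$ for some $\beta<1$ (Theorem~\ref{thm:sturm-finite} and Corollary~\ref{cor:ae}).
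Part~4 is Theorem~\ref{thm:sturm-infinite}.
As in~\cite{JP16}, these statements concern the commutative algebra only.

\section{Subshifts}\label{sec:subshifts}

Throughout, $\mathcal A$ is a finite alphabet, $\sigma$ is the left shift on $\mathcal A^\Z$, and $X=\sigma(X)$ is a non-empty closed subset.
We fix a $\sigma$-invariant probability measure $\mu$ whose support is $X$, and write $X_n$ for the set of words of length $n$ which occur in $X$.

Consider the nested intervals of integers
\[
 W_0=\emptyset,\qquad W_{2m}=[1-m,m],\qquad W_{2m+1}=[-m,m].
\]
For $w\in X_n$, let $U(w)$ be the set of $x\in X$ which read $w$ on $W_n$.
We call these sets \emph{$n$-cylinders}.
They form a clopen partition of $X$, which gets finer as $n$ increases.
Put
\[
 \eps_n=\min\{\mu(U(w))\mid w\in X_n\}>0,
\]
a quantity familiar from Boshernitzan's work on unique ergodicity~\cite{Bos92}.

\subsection{Shifts of finite type}

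Let $G$ be a finite directed graph and $X^G$ the subshift of its bi-infinite edge paths.
We assume that $G$ is irreducible, and aperiodic in the sense of~\cite{JP16}, which only means that $X^G$ is infinite.
Let $\lambda$ be the Perron eigenvalue of the incidence matrix, and let $l,r$ be positive left and right eigenvectors with $\sum_i l_ir_i=1$.
The Parry measure gives mass $l_ir_j\lambda^{-n}$ to the cylinder of a path of $n$ edges from $i$ to $j$ \cite[Section~13.3]{LM95}.
So there is $c\ge1$ such that
\begin{equation}\label{eq:parry}
 c^{-1}\lambda^{-n}\le\mu(U(w))\le c\lambda^{-n}\qquad(n\ge0,\ w\in X_n).
\end{equation}
Since $\#X_n\le c\lambda^n$ and $X^G$ is infinite, we have $\lambda>1$.

\subsection{Linearly recurrent subshifts}

A minimal subshift is \emph{linearly recurrent} if there is an integer $K$ such that consecutive occurrences of any word of length $n\ge1$ start at most $Kn$ places apart.
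Such a subshift has a unique invariant probability measure~\cite{Dur00}.
Any $Kn$ consecutive translates of an $n$-cylinder cover $X$, which gives the well-known bound
\begin{equation}\label{eq:LR}
 \eps_n\ge\frac1{Kn}.
\end{equation}

\subsection{Sturmian systems}

Let $\theta=[0;a_1,a_2,\ldots]$ be irrational.
Code $t\in\R/\Z$ by the sequence whose $i$-th letter is $0$ if $t+i\theta\in[0,1-\theta)$ modulo $1$, and is $1$ otherwise.
The Sturmian subshift $X^\theta$ is the closure of the set of codes, and its unique invariant probability measure is the image of Lebesgue measure.
The words read at positions $i,\ldots,i+n-1$ correspond bijectively to the arcs cut out by the points $-i\theta,\ldots,-(i+n)\theta$ (see~\cite{AB98}).
The shortest arc joins the two closest points, so
\[
 \eps_n=\min_{1\le j\le n}\dist(j\theta,\Z).
\]

The denominators of the convergents of $\theta$ are given by $q_0=1$, $q_1=a_1$ and $q_{k+1}=a_{k+1}q_k+q_{k-1}$. They satisfy $q_k\ge2^{(k-1)/2}$.
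For $k\ge1$, it is classical that the minimum of $\dist(j\theta,\Z)$ over $1\le j<q_{k+1}$ is attained at $j=q_k$, and lies strictly between $1/(q_k+q_{k+1})$ and $1/q_{k+1}$ \cite[Chapters~I and~II]{Khi97}.
Hence
\begin{equation}\label{eq:sturm}
 \frac1{2q_{k+1}}<\eps_n<\frac1{q_{k+1}}\qquad(k\ge1,\ q_k\le n<q_{k+1}).
\end{equation}
In particular,
\begin{equation}\label{eq:drop}
 \frac{\eps_{q_k}}{\eps_{q_k-1}}<\frac{2q_k}{q_{k+1}}<\frac2{a_{k+1}}\qquad(k\ge2).
\end{equation}

\section{Spectral triples}\label{sec:ST}

The algebra $C(X)$ acts on $L^2(X,\mu)$ by multiplication, and the shift acts by the unitary $uh=h\circ\sigma^{-1}$.
Let $C_n$ be the space of functions which are constant on each $n$-cylinder, so that $C_\infty(X)=\bigcup_nC_n$.
The orthogonal projection $P_n$ onto $C_n$ replaces a function by its average over each $n$-cylinder.
Put $Q_0=P_0$ and $Q_n=P_n-P_{n-1}$ for $n\ge1$.

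An increasing sequence $\alpha_n\ge0$ defines a self-adjoint operator $D=\sum_n\alpha_nQ_n$, for which $C_\infty(X)$ is a core.
On this core, and for any operator $a$ which preserves it, we have
\begin{equation}\label{eq:abel}
 D=\alpha_0+\sum_{j\ge0}(\alpha_{j+1}-\alpha_j)(1-P_j),\qquad
 [D,a]=\sum_{j\ge0}(\alpha_{j+1}-\alpha_j)[a,P_j].
\end{equation}
Both sums are finite on each vector.
The next statement is contained in~\cite[Theorem~3.2]{JP16}.

\begin{prop}\label{prop:triple}
$(C_\infty(X),L^2(X,\mu),D)$ is a spectral triple when $\alpha_n\to\infty$, and for infinite $X$ only then.
If $\alpha_{n+1}-\alpha_n$ is bounded, then so is $[D,u]$, and the triple extends to the $*$-algebra generated by $C_\infty(X)$ and $u$.
\end{prop}

\begin{proof}
A function $f\in C_n$ commutes with $P_j$ for $j\ge n$, so $[D,f]$ is bounded by~\eqref{eq:abel}.
The $Q_n$ have finite rank, and infinitely many are non-zero if $X$ is infinite. This gives the first statement.
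For the second, $u^{\pm1}C_n\subset C_{n+2}$, so $Q_m[D,u]Q_n=(\alpha_m-\alpha_n)Q_muQ_n$ vanishes for $\abs{m-n}>2$.
Thus $[D,u]$ is a band matrix with uniformly bounded blocks.
\end{proof}

\begin{defn}\label{def:DX}
The operator $D_X$ is the operator $D$ obtained from $\alpha_n=n$.
\end{defn}

For this operator, \eqref{eq:abel} reads
\begin{equation}\label{eq:comm}
 [D_X,f]=\sum_{0\le j<n}(fP_j-P_jf)\qquad(f\in C_n).
\end{equation}

\begin{rem}
Theorem~3.2 of~\cite{JP16} also states that $[D,u]$ is bounded \emph{only} if $\alpha_{n+1}-\alpha_n$ is bounded.
This converse plays no part in Theorem~\ref{thm:main}, and we omit it because it can fail.
Take $X=X^\theta$ with $a_k=k^6$, and let $n=q_k-1$ with $k\ge2$.
The partitions of the circle which define $C_n$ and $uC_n$ differ by moving one endpoint a distance $\eps_{q_k}<\eps_n$. So only two arcs change.
The projections onto the indicator functions of arcs $I\subset I'$ differ in norm by $(1-\abs I/\abs{I'})^{1/2}$.
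By~\eqref{eq:drop},
\[
 \nr{[u,P_n]}=\nr{uP_nu^*-P_n}\le2(2/a_{k+1})^{1/2}\le3k^{-3}.
\]
Now let $\alpha_{n+1}-\alpha_n$ be $1+k$ for these values of $n$, and $1$ for all others.
These increments are unbounded, while $[D,u]=[D_X,u]+\sum_{k\ge2}k[u,P_{q_k-1}]$ is bounded.
\end{rem}

\section{Summability}\label{sec:sum}

The same summation by parts recovers Theorems~4.1 and~4.2 of~\cite{JP16}.
Let $h(X)=\lim_n n^{-1}\log\#X_n$ be the entropy of $X$.

\begin{prop}
Let $s>0$.
\begin{enumerate}
\item The operator $e^{-sD_X}$ is trace class if $s>h(X)$, and only if $s\ge h(X)$.
\item The operator $(1+D_X^2)^{-s/2}$ is trace class if $\#X_n=O(n^{s_0})$ for some $s_0<s$, and only if $\#X_n=O(n^s)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $F$ decreases to $0$, then $F(D_X)=\sum_j(F(j)-F(j+1))P_j\ge F(n)P_n$ for every $n$. Therefore
\[
 \sup_n F(n)\,\#X_n\le\Tr F(D_X)=\sum_{j\ge0}\bigl(F(j)-F(j+1)\bigr)\,\#X_j.
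\]
Take $F(t)=e^{-st}$ for part~1.
For part~2, take $F(t)=(1+t^2)^{-s/2}$ and note that $F(j)-F(j+1)=O(j^{-s-1})$.
\end{proof}

\section{The Connes metric}\label{sec:connes}

From now on $D=D_X$. Adding a constant to $f$ changes neither $[D,f]$ nor $\phi(f)-\psi(f)$, so
\[
 d(\phi,\psi)=\sup_{f\in B}\abs{\phi(f)-\psi(f)},\qquad
 B=\bigl\{f\in C_\infty(X)\mid\nr{[D,f]}\le1,\ P_0f=0\bigr\}.
\]

\subsection{Technical preliminaries}

We first recall the part of the criterion of Rieffel~\cite{Rie98} and Pavlovi\'c~\cite{Pav98} that we need.

\begin{lemma}\label{lem:criterion}
If $B$ is totally bounded in $C(X)$, then $d$ is bounded and induces the weak-$*$ topology.
If $B$ is unbounded, then $d$ takes the value $+\infty$.
\end{lemma}

\begin{proof}
States have norm one. So if $B$ is totally bounded, then $d$ is bounded and weak-$*$ convergence of states is uniform on $B$; that is, it implies convergence for $d$.
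The reverse implication holds because $B$ and $1$ span a dense subspace of $C(X)$.

Suppose that $d(\phi,\mu)=\sup_{f\in B}\abs{\phi(f)}$ is finite for every state $\phi$.
The states span the dual of $C(X)$, so $B$ is bounded by the uniform boundedness principle.
\end{proof}

All the positive results come from the next statement.

\begin{prop}\label{prop:finite}
Suppose that $\eps_n\ge cn^{-\gamma}$ for all $n\ge1$, where $c>0$ and $\gamma<2$.
Then $d$ is bounded and induces the weak-$*$ topology.
\end{prop}

\begin{proof}
Let $f\in B$. Since $D1=0$, we have $\nr{Df}_2=\nr{[D,f]1}_2\le1$.
The eigenvalues of $D$ on $C_n^\perp$ are at least $n+1$, so
\[
 \nr{f-P_nf}_2\le\frac1{n+1}\qquad(n\ge0).
\]
In particular, $\nr f_2\le1$.
A function $g\in C_{2n}$ has modulus $\nr g_\infty$ on a whole $2n$-cylinder, so $\nr g_\infty\le\eps_{2n}^{-1/2}\nr g_2$.
Taking $g=P_{2n}(f-P_nf)$ with $n\ge1$, we get
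\[
 \nr{P_{2n}f-P_nf}_\infty\le\eps_{2n}^{-1/2}\,n^{-1}\le2c^{-1/2}\,n^{\gamma/2-1}.
\]
Add these inequalities for $n,2n,4n,\ldots$
The right-hand sides form a convergent geometric series, and $P_mf=f$ for large $m$. Hence
\[
 \nr{f-P_nf}_\infty\le C\,n^{\gamma/2-1},
\]
where $C$ depends only on $c$ and $\gamma$.
Thus $B$ lies within $Cn^{\gamma/2-1}$ of $P_nB$, which is a bounded subset of the finite-dimensional space $C_n$.
As $n$ is arbitrary, $B$ is totally bounded, and Lemma~\ref{lem:criterion} applies.
\end{proof}

Both negative results come from one formula.
Fix $x\in X$. Let $U_n$ be the $n$-cylinder containing $x$, let $\xi_n$ be its indicator function, and put $e_n=\mu(U_n)^{-1/2}\xi_n$.
The inner products of these unit vectors are
\[
 g_{nj}=g_{jn}=\langle e_n,e_j\rangle=\bigl(\mu(U_n)/\mu(U_j)\bigr)^{1/2}\qquad(j\le n).
\]
We write $e_n\otimes e_j^*$ for the operator $h\mapsto\langle h,e_j\rangle e_n$.

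\begin{lemma}\label{lem:formula}
For every $n\ge0$,
\[
 [D,\xi_n]=\sum_{0\le j<n}g_{nj}\,(e_n\otimes e_j^*-e_j\otimes e_n^*).
\]
\end{lemma}

\begin{proof}
Let $j<n$. On $U_n\subset U_j$, the function $P_jh$ equals the average of $h$ over $U_j$. So
\[
 \xi_nP_jh=\mu(U_j)^{-1}\langle h,\xi_j\rangle\,\xi_n=g_{nj}\langle h,e_j\rangle\,e_n.
\]
Substitute this operator and its adjoint $P_j\xi_n$ into~\eqref{eq:comm}.
\end{proof}

\subsection{Shifts of finite type}

\begin{thm}\label{thm:SFT}
Let $G$ be irreducible and aperiodic, and equip $X^G$ with the Parry measure.
For any distinct $x,y\in X^G$, the point evaluations satisfy $d(\delta_x,\delta_y)=\infty$.
\end{thm}

\begin{proof}
Use the cylinders around $x$, and put $f_N=\xi_0+\cdots+\xi_N$.
Then $f_N(x)=N+1$, while $f_N(y)$ is eventually constant.
So it suffices to bound $\nr{[D,f_N]}$ independently of $N$.

Let $V\colon\C^{N+1}\to L^2(X^G,\mu)$ send the standard basis to $e_0,\ldots,e_N$.
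By Lemma~\ref{lem:formula},
\[
 [D,f_N]=VMV^*,\qquad M=\bigl(\sgn(n-j)\,g_{nj}\bigr)_{n,j},\qquad V^*V=(g_{nj})_{n,j}.
\]
By~\eqref{eq:parry}, $g_{nj}\le c\lambda^{-\abs{n-j}/2}$.
Writing each of $M$ and $V^*V$ as the sum of its diagonals, we see that both have norm at most $S=c\sum_{k\in\Z}\lambda^{-\abs k/2}<\infty$.
Hence $\nr{[D,f_N]}\le\nr M\,\nr{V^*V}\le S^2$.
\end{proof}

\subsection{Linearly recurrent subshifts}

\begin{thm}\label{thm:LR}
For a linearly recurrent subshift, $d$ is bounded and induces the weak-$*$ topology.
\end{thm}

\begin{proof}
By~\eqref{eq:LR}, Proposition~\ref{prop:finite} applies with $\gamma=1$.
\end{proof}

\subsection{Sturmian systems}

Here $X=X^\theta$ with $\theta=[0;a_1,a_2,\ldots]$.

\begin{thm}\label{thm:sturm-infinite}
If $a_{k+1}/q_k^2$ is unbounded, then $d$ takes the value $+\infty$.
This is the case for the number defined recursively by $a_1=1$ and $a_{k+1}=kq_k^2$.
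\end{thm}

\begin{proof}
Let $k\ge2$ and $n=q_k$, and choose $x$ with $\mu(U_n)=\eps_n$.
For $j<n$, \eqref{eq:drop} gives $g_{nj}^2\le\eps_n/\eps_{n-1}<2/a_{k+1}$.
By Lemma~\ref{lem:formula},
\[
 \nr{[D,\xi_n]}\le t_k:=2q_k(2/a_{k+1})^{1/2}.
\]
So $(\xi_n-\eps_n)/t_k$ belongs to $B$.
Its supremum norm is at least $1/(2t_k)$, because $\xi_n$ takes both values $0$ and $1$.
By hypothesis $\inf_kt_k=0$, so $B$ is unbounded and Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{thm}\label{thm:sturm-finite}
If $a_{k+1}=O(q_k^\beta)$ for some $0\le\beta<1$, then $d$ is bounded and induces the weak-$*$ topology.
This is the case if $a_j\le Cj^s$ for some constants $C$ and $s$.
\end{thm}

\begin{proof}
For $k\ge1$ and $q_k\le n<q_{k+1}$, \eqref{eq:sturm} gives
\[
 \eps_n^{-1}<2q_{k+1}\le2(a_{k+1}+1)q_k=O(n^{1+\beta}).
\]
So Proposition~\ref{prop:finite} applies with $\gamma=1+\beta$.
Since $q_k\ge2^{(k-1)/2}$, partial quotients of polynomial growth satisfy the hypothesis with $\beta=1/2$.
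\end{proof}

\begin{cor}\label{cor:ae}
For Lebesgue almost every $\theta\in(0,1)$, the metric $d$ is bounded and induces the weak-$*$ topology.
\end{cor}

\begin{proof}
By the Borel--Bernstein theorem \cite[Theorem~30]{Khi97}, $a_j=O(j^2)$ for almost every $\theta$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
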